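\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short proof of the geometric characterization\\ of the classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A nonzero element $x$ of a Lie algebra $\g$ over a field $\F$ is \emph{extremal} when $[x,[x,\g]]$ lies in $\F x$. (Characteristic $2$ requires a more careful definition, recalled in Section~\ref{sec:ee}.) The standard examples are the long root elements of the classical Lie algebras. Building on \cite{CSUW01}, Cohen and Ivanyos \cite{CI06,CI07} attached to $\g$ a point-line geometry made of extremal elements, the \emph{extremal geometry} $\Gamma(\g)$, and related it to the root shadow spaces of spherical buildings.

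Cuypers, Roberts and Shpectorov \cite{CRS15} recovered a finite dimensional simple algebra $\g$ from $\Gamma(\g)$ when the building is simply laced. Cuypers and Fleischmann \cite[Theorem 1.1]{CF18} then did so for all buildings of rank at least $3$, over any field and in any dimension. Their proof has three parts. The embedding of $\Gamma(\g)$ in $\mathbb{P}(\g)$ is identified by means of absolutely universal embeddings, whose existence Kasikova and Shult \cite{KS01} established type by type. Next, two Lie products with the same embedded geometry are shown to be proportional. Finally, type $\mathrm{A}_n$ is referred to \cite{CRS15}. This exception is inherent in the method, since in type $\mathrm{A}_n$ an absolutely universal embedding need not exist; see \cite[Section 2]{Pas26}.

We give a direct and uniform proof of their theorem, in the following form.

\begin{thm}\label{mainthm}
Let $\g$ and $\g'$ be simple Lie algebras over fields $\F$ and $\F'$, both generated by their extremal elements. Suppose that $\Gamma(\g)$ is the root shadow space of a spherical building which has rank at least $3$, or has type $\mathrm{A}_2$ or $\mathrm{G}_2$. Then every isomorphism $\Gamma(\g)\to\Gamma(\g')$ is induced by a unique isomorphism $\g\to\g'$.
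\end{thm}

As in the proof in \cite{CF18}, an isomorphism $\g\to\g'$ is allowed to be semilinear with respect to a field isomorphism $\F\to\F'$. The statement would be false otherwise; see Remark~\ref{twist}.

The idea is that the geometry sees the extremal \emph{vectors}, and not only the points that they span: the vector $x$ corresponds to the elation of $\Gamma(\g)$ induced by its exponential $e_x$. An isomorphism of geometries therefore gives a bijection between extremal vectors. This bijection respects the extremal form $g$, because for $x\neq y$ we have $g(x,y)=1$ exactly when $e_ye_xy=x$. Since $g$ is nondegenerate, the bijection extends additively. The extension respects the product because $[x,y]=e_xy-y-g(x,y)x$.

We quote only two basic properties of root shadow spaces (Proposition~\ref{rss}) and the elementary properties of $g$ and $e_x$ (Proposition~\ref{basic}). We use no embedding theory and no classification of extremal geometries, and no type or small field needs separate treatment.

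Several ingredients have precedents. The exponentials of extremal elements were related to Timmesfeld's abstract root subgroups in \cite[Section 10]{CSUW01}. Closest to our argument is \cite{CRS15}, where, for simply laced types, they are identified with root groups of the building in order to show that a Chevalley subalgebra is all of $\g$. The hexagon of Lemma~\ref{hexagon} is used in \cite[Lemma 5.3]{CF18} to recognize $\mathfrak{sl}_2$-subalgebras. Lemma~\ref{rigid} is modelled on the rigidity theorem of Tits \cite[Theorem 4.1.1]{Ti74}, and reading off a field from root groups is a classical device. We claim no priority for rank $2$. Type $\mathrm{A}_2$ is treated in \cite{CRS15}, and De Medts and Meulewaeter \cite{DM24} describe, for $|\F|\geq 4$, the algebras whose geometry has lines in terms of (twin) cubic norm structures.

\bigskip

Sections~\ref{sec:rss} and~\ref{sec:ee} contain what we need on root shadow spaces and on extremal elements. In Section~\ref{sec:elations} we determine the elations of the extremal geometry, and in Section~\ref{sec:unique} we use them to construct the isomorphism. Section~\ref{sec:conclusions} deduces Theorem~\ref{mainthm} and comments on its scope.

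\section{Root shadow spaces}\label{sec:rss}

In a point-line geometry we write $x\sim y$, and call $x$ and $y$ \emph{neighbors}, if they are distinct points on a common line. Distance and connectedness refer to the graph defined by $\sim$. A \emph{subspace} is a set of points that contains every line of which it contains two points.

Let $\Delta$ be an irreducible spherical building, regarded as a chamber system \cite{Wei03}, with root system $\Phi$ and simple roots $\alpha_i$, $i\in I$. As in \cite{CF18}, type $\mathrm{BC}_n$ is given the root system $\mathrm{B}_n$. Let $J$ consist of the $i\in I$ for which $\alpha_i$ is not perpendicular to the highest root. The points of the \emph{root shadow space} of $\Delta$ are the residues of type $I\setminus J$, so each chamber lies in exactly one point. Each panel whose type is in $J$ defines a line, consisting of the points that meet this panel.

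\begin{prop}[\cite{CI07}]\label{rss}
Let $\Gamma$ be the root shadow space of a building of rank at least $3$, or of type $\mathrm{A}_2$ or $\mathrm{G}_2$.
\begin{enumerate}[{\rm (a)}]
\item $\Gamma$ is connected, and opposite chambers lie in points at distance $3$.
\item If $x\sim y\sim b\sim z$ with $x$ and $z$ at distance $3$, then $y$ is the only common neighbor of $x$ and $b$.
\end{enumerate}
\end{prop}

These facts are part of the description of $\Gamma$ as a nondegenerate root filtration space. In the summary given in \cite{CRS15}, part (a) is in Table 1, and part (b) is axiom (D) of Definition 3.1, read through Lemma 3.2.

\begin{lem}\label{far}
Let $\Gamma$ be as in Proposition~\ref{rss}, with at least three points on every line. If $x$ is a point and $X$ a proper subspace, then some point outside $X$ is at distance $3$ from $x$.
\end{lem}

\begin{proof}
Fix a chamber $C$ in $x$. Among the chambers whose point is outside $X$, choose $D$ as far from $C$ as possible, and let $z$ be its point. Suppose $D$ is not opposite $C$. Then $D$ lies in a panel whose other chambers are all farther from $C$, and so have their points in $X$. Hence this panel defines a line on $z$ all of whose other points are in $X$. This forces $z\in X$, a contradiction. Now apply Proposition~\ref{rss}(a).
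\end{proof}

\section{Extremal elements}\label{sec:ee}

\begin{defi}
A nonzero element $x$ of a Lie algebra $\g$ over $\F$ is \emph{extremal} if some map $g_x:\g\to\F$ satisfies, for all $y,z\in\g$,
\begin{align}
[x,[x,y]]&=2g_x(y)x,\label{P0}\\
[[x,y],[x,z]]&=g_x([y,z])x+g_x(z)[x,y]-g_x(y)[x,z],\label{P1}\\
[x,[y,[x,z]]]&=g_x([y,z])x-g_x(z)[x,y]-g_x(y)[x,z].\label{P2}
\end{align}
One takes $g_x=0$ whenever this is possible. We write $E$ for the set of extremal elements.

The points of the \emph{extremal geometry} $\Gamma=\Gamma(\g)$ are the subspaces $\F x$ with $x\in E$. Its lines are the $2$-dimensional abelian subalgebras contained in $E\cup\{0\}$. In geometric statements we let $x\in E$ stand for the point $\F x$.
\end{defi}

From now on $\g$ is generated by $E$.

\begin{prop}[{\cite[Lemmas 15, 16 and Proposition 20]{CI06}}]\label{basic}
The set $E$ spans $\g$. The maps $g_x$ are unique, and $g_x=g(x,\cdot)$ for a symmetric bilinear form $g$ on $\g$ satisfying $g([x,y],z)=g(x,[y,z])$. For $x\in E\cup\{0\}$ the map
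\begin{equation}\label{exp}
e_x:y\mapsto y+[x,y]+g(x,y)x
\end{equation}
is an automorphism of $\g$, and $e_{\lambda x}e_{\mu x}=e_{(\lambda+\mu)x}$ for $\lambda,\mu\in\F$.
\end{prop}

Orthogonality will always refer to this \emph{extremal form} $g$. Commuting elements $x,y\in E$ are orthogonal: \eqref{P1} gives $g(x,y)[x,\g]=0$, and $g_x=0$ if $x$ is central. Since the maps $g_x$ are unique, $e_x$ preserves $g$. Hence, for $x,y\in E$,
\begin{equation}\label{conj}
e_{e_xy}=e_xe_ye_x^{-1}.
\end{equation}
Furthermore \eqref{exp} gives $e_xy-e_{-y}x=(g(x,y)-1)(x-y)$. So, for $x,y\in E$,
\begin{equation}\label{one}
g(x,y)=1\iff x\neq y\ \text{ and }\ e_ye_xy=x.
\end{equation}

\begin{defi}
A line $L$ is \emph{strong} if
\begin{equation}\label{strong}
[x,[y,z]]=g(x,z)y+g(y,z)x\qquad\text{for all }x,y\in L,\ z\in\g.
\end{equation}
\end{defi}

Both sides of \eqref{strong} are symmetric and bilinear in $x,y\in L$, and they agree for $x=y$ by \eqref{P0}. So it suffices to check \eqref{strong} for one basis $x,y$ of $L$, and in characteristic different from $2$ every line is strong.

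The next lemma is essentially in \cite{CI06}. We include its proof.

\begin{lem}\label{special}
Let $x,y\in E$ with $g(x,y)=0$ and $c=[x,y]\neq0$. Then $c\in E$ and $x\sim c\sim y$, and the line $\F x+\F c$ is strong.
\end{lem}

\begin{proof}
By \eqref{P0}, $c$ commutes with $x$ and $y$. In particular $c\notin\F x$. The element $x+\lambda c=e_{-\lambda y}x$ is extremal for every scalar $\lambda$, and this remains true after extending scalars to an infinite field. Read with $g_x=g(x,\cdot)$, the identities \eqref{P0}--\eqref{P2} are homogeneous quadratic in $x$. Substituting $x+\lambda c$ and comparing coefficients of $\lambda^2$, we obtain them for $c$. Thus $c\in E$ and $x\sim c$, and by symmetry $y\sim c$. Finally, \eqref{P1} reads $[c,[x,z]]=g(c,z)x+g(x,z)c$, which is \eqref{strong}.
\end{proof}

The building enters the proof only through the following proposition.

\begin{prop}\label{reduction}
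If $\g$ is simple and $\Gamma$ is a root shadow space as in Proposition~\ref{rss}, then $g$ is nondegenerate and all lines are strong.
\end{prop}

\begin{proof}
Let $L$ be a line and $0\neq x\in L$. As $x$ is not central, the points commuting with $x$ form a proper subspace of $\Gamma$. Lemma~\ref{far} provides $z\in E$ at distance $3$ from $x$ with $[x,z]\neq 0$. By Lemma~\ref{special} we have $g(x,z)\neq0$. So the radical of $g$, which is an ideal, is zero.

Scale $z$ so that $g(x,z)=1$, take $0\neq y\in L$ orthogonal to $z$, and put $b=[y,z]$. If $b=0$, then $e_xe_z$ fixes $y$ and, by \eqref{one}, maps $x$ to $z$. This gives $x\sim y\sim z$, which is impossible. So $y\sim b\sim z$ by Lemma~\ref{special}.

Now $g(x,b)=g([x,y],z)=0$, and \eqref{P2} for the extremal element $z$ yields $[z,[x,b]]=-b\neq0$. By Lemma~\ref{special}, $[x,b]$ is a common neighbor of $x$ and $b$ and spans a strong line with $x$. By Proposition~\ref{rss}(b) we have $[x,b]\in\F y$, so this line is $L$.
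\end{proof}

\section{The elations}\label{sec:elations}

In this section and the next we work under the following hypotheses.

\begin{setting}\label{setting}
The Lie algebra $\g$ is generated by $E$, and $g$ is nondegenerate. The geometry $\Gamma$ is connected and has at least one line, and all its lines are strong.
\end{setting}

\begin{lem}\label{distance}
\begin{enumerate}[{\rm (a)}]
\item If $x\sim a\sim y$, then $g(x,y)=0$ and $[x,y]\in\F a$. In particular, two noncommuting points have at most one common neighbor.
\item Let $L=\F q+\F b$ be a line and $p\in E$, with $g(p,q)=1$ and $g(p,b)=0$. Then $c=[b,p]$ satisfies $[q,c]=b$ and $b\sim c\sim p$. Moreover, $b$ is the only point of $L$ at distance at most $2$ from $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $a$ commutes with $x$ and $y$, \eqref{strong} gives
\[0=[a,[x,y]]=g(x,y)a.\]
Choose $z\in\g$ with $g(a,z)=1$. Using \eqref{strong} twice, and $g(a,[y,z])=0$, we get
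\[[x,y]=[x,[a,[y,z]]]=[a,[x,[y,z]]]=g(x,[y,z])a.\]

(b) The equality $[q,c]=b$ is an instance of \eqref{strong}. So $c\neq0$, and $b\sim c\sim p$ by Lemma~\ref{special}. The other points of $L$ are not orthogonal to $p$, so by (a) their distance from $p$ exceeds $2$.
\end{proof}

Let $G$ be the group generated by the automorphisms $e_x$, $x\in E$.

\begin{lem}\label{transitive}
The stabilizer in $G$ of a line $L$ is transitive on the nonzero vectors of $L$. Consequently:
\begin{enumerate}[{\rm (a)}]
\item $G$ is transitive on the set of vectors $E$;
\item every nonzero $v\in L$ has a neighbor $w$ with $[L,w]=\F v$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $0\neq q\in L$. As $E$ spans $\g$, there is $p\in E$ with $g(p,q)=1$. Let $b$ and $c$ be as in Lemma~\ref{distance}(b). Then $g(c,L)=0$ by Lemma~\ref{distance}(a), so
\[e_{\lambda c}\,b=b,\qquad e_{\lambda c}\,q=q-\lambda b.\]
Thus $G$ induces all transvections of $L$ that fix $b$. Starting from $b$ instead of $q$, we also obtain all those that fix some vector independent of $b$. Together they generate $\mathrm{SL}(L)$, which is transitive on $L\setminus\{0\}$.

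Now (a) follows from the connectedness of $\Gamma$. Statement (b) holds for $v=b$ with $w=c$, and therefore for all $v$.
\end{proof}

\begin{lem}\label{hexagon}
Let $p,q\in E$ with $g(p,q)=1$, and let $L$ be a line on $q$. Then there are paths $q\sim b_i\sim c_i\sim p$, for $i=1,2$, with $b_1\in L$ and
\[g(p,b_i)=0,\quad c_i=[b_i,p],\quad [q,c_i]=b_i,\quad [b_1,b_2]=q,\quad g(b_1,c_2)=1.\]
\end{lem}

\begin{proof}
Take $0\neq b_1\in L$ orthogonal to $p$. By Lemma~\ref{transitive}(b) there is $b_2\sim q$ with $[b_1,b_2]=q$. Subtracting a multiple of $q$ from $b_2$, we arrange that $g(p,b_2)=0$. Lemma~\ref{distance}(b) now provides $c_1$ and $c_2$, and $g(b_1,c_2)=g([b_1,b_2],p)=1$.
\end{proof}

\begin{lem}\label{rigid}
Let $u$ be an automorphism of $\Gamma$ that fixes a point, all its neighbors, and a point not orthogonal to it. Then $u$ is the identity.
\end{lem}

\begin{proof}
Call a point \emph{rigid} if $u$ fixes it and all its neighbors. Let $X$ be the set of fixed points $q$ such that $g(p,q)\neq0$ for some rigid point $p$. By hypothesis $X$ is not empty. Take $q\in X$, a rigid $p$ with $g(p,q)=1$, and any line $L$ on $q$. Choose $b_i,c_i$ as in Lemma~\ref{hexagon}.

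Since $u$ fixes $q$ and $c_1$, it fixes their only common neighbor $b_1$, and so it stabilizes $L$. It also fixes each point of the line $M=\F p+\F c_2$. The form $g$ pairs $L$ and $M$ nondegenerately, as $g(p,q)=g(c_2,b_1)=1$ and $g(p,b_1)=0$. So, by Lemma~\ref{distance}(b), each point of $L$ is the only point of $L$ at distance at most $2$ from a suitable point of $M$. Hence $u$ fixes $L$ pointwise. This proves that all points of $X$ are rigid.

Next let $r$ be a point of $L$. As $M$ has at least three points, one of them, say $m$, is orthogonal neither to $q$ nor to $r$. Since $q$ is rigid, $m\in X$. So $m$ is rigid, and therefore $r\in X$. Thus $X$ contains all neighbors of its points. By connectedness it contains every point.
\end{proof}

\begin{defi}
An \emph{elation} with center $p$ is an automorphism of $\Gamma$ that fixes $p$ and its neighbors, and stabilizes every line containing a neighbor of $p$.
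\end{defi}

This notion refers to points and lines only. We write $\bar e_x$ for the automorphism of $\Gamma$ induced by $e_x$.

\begin{thm}\label{elations}
For $p\in E$, the map $x\mapsto\bar e_x$ is an isomorphism from the additive group $\F p$ onto the group of elations with center $p$.
\end{thm}

\begin{proof}
Each $\bar e_{\lambda p}$ is an elation by \eqref{exp} and Lemma~\ref{distance}(a), and the map is a homomorphism by Proposition~\ref{basic}.

Choose $q\in E$ with $g(p,q)=1$, a line on $q$, and $b_i,c_i$ as in Lemma~\ref{hexagon}. An elation $u$ with center $p$ permutes the points other than $c_1$ of the line $\F b_1+\F c_1$. Since $e_{\lambda p}b_1=b_1-\lambda c_1$, there is exactly one $\lambda\in\F$ for which the elation $v=\bar e_{\lambda p}^{\,-1}u$ fixes the point $b_1$. It remains to show that $v$ is the identity.

Now $v$ stabilizes the line $\F b_2+\F c_2$. As $g(b_1,c_2)=1$ and $b_1\sim q\sim b_2$, the only point of this line at distance at most $2$ from $b_1$ is $b_2$. So $v$ fixes $b_2$, and then also the only common neighbor $q$ of $b_1$ and $b_2$. Lemma~\ref{rigid} finishes the proof.
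\end{proof}

\section{Uniqueness of the Lie algebra}\label{sec:unique}

Let $\g$ and $\g'$ be Lie algebras over $\F$ and $\F'$ as in Setting~\ref{setting}, and let $\theta:\Gamma\to\Gamma'$ be an isomorphism of their extremal geometries. We denote the set of extremal elements and the extremal form of $\g'$ by $E'$ and $g'$. In this section $x$ and $y$ denote vectors, not points.

Conjugation by $\theta$ takes elations to elations. So, by Theorem~\ref{elations}, for each $x\in E$ there is a unique vector $x'$ with
\[x'\in\theta(\F x)\qquad\text{and}\qquad\bar e_{x'}=\theta\,\bar e_x\,\theta^{-1}.\]
Put $0'=0$. By the same theorem, $x\mapsto x'$ restricts to an additive bijection from each $\F x$ onto $\theta(\F x)$. In particular it maps $E$ bijectively onto $E'$.

\begin{lem}\label{equivariant}
For $x,y\in E$ we have $(e_xy)'=e_{x'}y'$.
\end{lem}

\begin{proof}
The vector $e_{x'}y'$ lies in $\bar e_{x'}\theta(\F y)=\theta(\F e_xy)$. By \eqref{conj}, the elation that it defines is
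\[\bar e_{x'}\bar e_{y'}\bar e_{x'}^{\,-1}=\theta\,\bar e_x\bar e_y\bar e_x^{\,-1}\theta^{-1}=\theta\,\bar e_{e_xy}\,\theta^{-1}.\qedhere\]
\end{proof}

\begin{lem}\label{form}
There is a field isomorphism $\sigma:\F\to\F'$ such that
\[(\lambda x)'=\sigma(\lambda)x'\qquad\text{and}\qquad g'(x',y')=\sigma(g(x,y))\]
for all $x,y\in E$ and $\lambda\in\F$.
\end{lem}

\begin{proof}
For $y\in E$, define an additive bijection $\sigma_y:\F\to\F'$ by $(\lambda y)'=\sigma_y(\lambda)y'$. As $e_x$ and $e_{x'}$ are linear, Lemma~\ref{equivariant} gives $\sigma_{e_xy}=\sigma_y$. By Lemma~\ref{transitive}(a), all $\sigma_y$ are therefore one and the same map $\sigma$. It is multiplicative, since
\[\sigma(\lambda\mu)y'=(\lambda(\mu y))'=\sigma(\lambda)(\mu y)'=\sigma(\lambda)\sigma(\mu)y'.\]

By \eqref{one} and Lemma~\ref{equivariant}, we have $g(x,y)=1$ if and only if $g'(x',y')=1$. Replacing $x$ by $\lambda x$ gives
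\[\lambda\,g(x,y)=1\iff\sigma(\lambda)\,g'(x',y')=1\qquad(\lambda\in\F^*).\]
So $g(x,y)$ and $g'(x',y')$ vanish together, and otherwise we may take $\lambda=g(x,y)^{-1}$.
\end{proof}

\begin{thm}\label{iso}
There is a unique semilinear isomorphism of Lie algebras $\g\to\g'$ that induces $\theta$.
\end{thm}

\begin{proof}
For $x_1,\dots,x_n,y\in E$, Lemma~\ref{form} gives
\[g'\Big(\sum x_i',\,y'\Big)=\sigma\Big(g\Big(\sum x_i,\,y\Big)\Big).\]
Both forms are nondegenerate, and $E$ and $E'$ span $\g$ and $\g'$. Hence $\sum x_i=0$ if and only if $\sum x_i'=0$. So $\phi(\sum x_i)=\sum x_i'$ defines a $\sigma$-semilinear bijection $\phi:\g\to\g'$, and it induces $\theta$. For $x,y\in E$, Lemmas~\ref{equivariant} and~\ref{form} yield
\[\phi([x,y])=\phi\big(e_xy-y-g(x,y)x\big)=e_{x'}y'-y'-g'(x',y')x'=[x',y'].\]
Thus $\phi$ preserves the Lie product.

For uniqueness, let $\psi$ be a semilinear automorphism of $\g$ that multiplies each $x\in E$ by a scalar. If $x\sim y$, then considering $x+y$ shows that $x$ and $y$ have the same scalar. By connectedness, $\psi$ is multiplication by a single $\alpha\in\F^*$. As $\g$ is not abelian, $\alpha^2=\alpha$, and so $\alpha=1$.
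\end{proof}

\section{Conclusions}\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
If $\Gamma(\g')$ is isomorphic to $\Gamma(\g)$, then both are root shadow spaces as in Proposition~\ref{rss}. In particular they are connected and have lines. By Proposition~\ref{reduction}, both algebras are as in Setting~\ref{setting}, so Theorem~\ref{iso} applies.
\end{proof}

\begin{remark}\label{twist}
Even when $\F=\F'$, there need not be a linear isomorphism. Let $\F=\mathbb{Q}(\sqrt2)$, and let $Q_\pm$ be the orthogonal sum of three hyperbolic planes and the diagonal form $\langle1,1,\pm\sqrt2\rangle$. Galois conjugation is a semilinear isomorphism $\mathfrak{so}(Q_+)\to\mathfrak{so}(Q_-)$, so these algebras have isomorphic extremal geometries, of type $\mathrm{BC}_{3,2}$. Over $\mathbb{R}$, however, they become the nonisomorphic algebras $\mathfrak{so}(6,3)$ and $\mathfrak{so}(5,4)$.
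\end{remark}

\begin{remark}
In characteristic different from $2$ the building can be dispensed with. Theorem~\ref{iso} then covers every simple Lie algebra generated by $E$ for which $g\neq0$ and $\Gamma$ has a line, even if $\Gamma$ has infinite rank.

Only connectedness needs a proof, and Lemma~\ref{distance} does not depend on it. Let $C\subseteq E$ be the set of vectors in a connected component that contains a line. If $y\in E$ fails to commute with some $x\in C$, then $y\in C$, by Lemma~\ref{special} or Lemma~\ref{distance}(b). Then also $e_yx\in C$, since it does not commute with $y$. By \eqref{exp}, the span of $C$ is thus an ideal, and so equals $\g$. As $\g$ has trivial center, it follows that $C=E$.
\end{remark}

\end{document}
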